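\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\HN}{H^1_{\Delta_N}}
\newcommand{\BN}{\mathrm{BMO}_{\Delta_N}}
\newcommand{\fold}{\mathcal{F}}

\title[Exact Factorization of Atoms]{Weak Factorization of $H^1_{\Delta_N}(\mathbb{R}^n)$ via an Exact Factorization of Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak factorization theorem of Li and Wick for the Hardy space of the Neumann Laplacian, and of their commutator characterization of $\BN(\Rn)$. Every atom supported in a half-space is shown to be exactly a sum of two of the bilinear forms in question. The factors come from one geometric series, which converges because the Riesz kernel has constant sign and comparable values on a pair of cubes. The construction has no error term and uses neither kernel smoothness nor the Hahn--Banach theorem.
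\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

A function in the analytic Hardy space $H^1$ is a product of two functions in $H^2$. Coifman, Rochberg and Weiss \cite{CRW} found the substitute for this fact in the real Hardy space $H^1(\Rn)$ of \cite{FS}. Each of its elements is a series of bilinear expressions built from Riesz transforms, and the commutators with these transforms characterize $\BMO(\Rn)$.

Both spaces have versions adapted to a non-negative self-adjoint operator $L$ with Gaussian heat kernel bounds; see \cite{DY}. The space $H^1_L(\Rn)$ consists of the $f\in L^1(\Rn)$ for which $\|f\|_{H^1_L}=\|S_Lf\|_1$ is finite, where
$$
S_Lf(x)^2=\int_0^\infty\!\!\int_{|x-y|<t}\big|t^2Le^{-t^2L}f(y)\big|^2\,\frac{dy\,dt}{t^{n+1}}.
$$
The space $\BMO_L(\Rn)$ consists of the $b$ such that $|b|^2(1+|x|)^{-n-d}$ is integrable for some $d>0$ and
$$
\|b\|_{\BMO_L}=\sup_{B=B(y,r)}\frac1{|B|}\int_B\big|b-e^{-r^2L}b\big|<\infty .
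$$

We take $L=\Delta_N$, the direct sum of the Neumann Laplacians on the half-spaces $\Rn_\pm=\{\pm x_n>0\}$, which was studied by Deng, Duong, Sikora and Yan \cite{DDSY}. For $1\le l\le n$ put
$$
R_{N,l}=\frac{\partial}{\partial x_l}\Delta_N^{-1/2},
\qquad
\Pi_l(h,g)=h\,R_{N,l}^*g-g\,R_{N,l}h ,
$$
and let $L^\infty_c$ be the space of bounded functions with compact support. Our aim is a simpler proof of the main theorem of Li and Wick \cite[Theorem 1.3]{LW}. That theorem is the case $p=2$ of the following one, with the series indexed by pairs of integers.

\begin{theorem}\label{t:weak}
Let $1\le l\le n$ and $1<p<\infty$. Every $f\in\HN(\Rn)$ has a representation
$$
f=\sum_{j=1}^\infty\lambda_j\,\Pi_l(h_j,g_j),\qquad \{\lambda_j\}\in\ell^1,\quad h_j,g_j\in L^\infty_c,
$$
converging in $\HN(\Rn)$. With the infimum taken over all such representations,
$$
\|f\|_{\HN}\approx\inf\sum_{j=1}^\infty|\lambda_j|\,\|h_j\|_p\,\|g_j\|_{p'} .
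$$
\end{theorem}

The same argument gives their commutator theorem \cite[Theorem 1.4]{LW}. The extension of both results to $p\ne2$ is noted in \cite{LW}.

\begin{theorem}\label{t:comm}
Let $1\le l\le n$, $1<p<\infty$ and $b\in L^1_{\rm loc}(\Rn)$. The commutator $[b,R_{N,l}]h=bR_{N,l}h-R_{N,l}(bh)$, defined for $h\in L^\infty_c$, is bounded in the $L^p$ norm if and only if $b\in\BN(\Rn)$. In that case
$$
\|[b,R_{N,l}]\|_{L^p\to L^p}\approx\|b\|_{\BN}.
$$
\end{theorem}

The upper bounds for $\Pi_l$ and $[b,R_{N,l}]$ follow from the classical ones by reflection, as in \cite{LW}. The substance lies in the converse directions, and we read both of them off the next identity.

\begin{theorem}\label{t:exact}
Let $1\le l\le n$, let $Q\subset\overline{\Rn_\pm}$ be a cube of side $r$, and put $Q'=Q\pm2re_l$. If $a\in L^\infty(Q)$ and $\int a=0$, then there are $h\in L^\infty(Q)$ and $g\in L^\infty(Q')$ such that
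\begin{equation}\label{e:exact}
a=\Pi_l(\chi_Q,g)-\Pi_l(h,\chi_{Q'}),
\qquad \|g\|_\infty\le\|h\|_\infty\le C\|a\|_\infty .
\end{equation}
\end{theorem}

The proof in \cite{LW} follows Uchiyama \cite{U}. An atom is approximated by one bilinear form with the help of a very distant ball. The error is estimated in $\HN$ through regularity estimates for the Riesz and heat kernels and a logarithmic bound for functions with two bumps. It is then decomposed into atoms again, by a theorem of Song and Yan \cite{SY}, and the procedure is repeated infinitely often. With \eqref{e:exact}, all of this is replaced by one substitution into a classical atomic decomposition.

Later work proves the commutator lower bound first. For $\Delta_N$, Duong, Holmes, Li, Wick and Yang \cite{DHLWY} use Fourier expansions, and Cao and Yabuta \cite[Section 5]{CY} give another direct proof. The median method of Lerner, Ombrosi and Rivera-R\'{\i}os \cite{LOR}, developed further in \cite{H,LL}, showed that local positivity of a kernel can replace its smoothness. For Theorem \ref{t:comm} alone, that method is about as short as ours. To reach Theorem \ref{t:weak} from there, however, one needs a second, non-constructive argument. It consists of the duality of $\HN$ and $\BN$, Hahn--Banach separation, and successive approximation, as in \cite[Section III]{CLMS}. Our proof has no such second stage.

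The closest precedent for \eqref{e:exact} is Hyt\"onen's approximate weak factorization \cite[Section 2]{H}. It also passes back and forth between two sets, and it leaves a remainder that is small when the kernel is regular and the sets are far apart. That remainder could be removed by iteration. Our observation is that the exact equation can be solved directly, with no smallness to arrange. We keep Uchiyama's idea of dividing by the transform of a characteristic function. We combine it with Doeblin's device from the theory of Markov chains, which is to subtract a constant from a positive kernel (see \cite[Chapter 16]{MT}).

Section \ref{s:kernel} contains the one kernel estimate that we need. Section \ref{s:spaces} transfers classical facts about $H^1$ and $\BMO$ by reflection, and Section \ref{s:fact} proves the three theorems. No result of \cite{LW} is assumed. Functions may be complex-valued, cubes have sides parallel to the axes, and functions on a cube are extended by zero. Constants depend only on $n$ and $p$.

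\section{The Neumann Laplacian and Its Riesz Kernels}\label{s:kernel}

\subsection{Reflection}
For $x=(x',x_n)$ write $\tilde x=(x',-x_n)$, and call $F$ \emph{even} if $F(\tilde x)=F(x)$. Let $f_{\pm,e}$ be the even function that agrees with $f$ on $\Rn_\pm$, and let $\chi_\pm=\chi_{\Rn_\pm}$. We write $\Delta$ for the non-negative Laplacian on $\Rn$ and $R_l=\partial_l\Delta^{-1/2}$ for the classical Riesz transform. The kernel of $R_l$ is $-c_n(x_l-y_l)|x-y|^{-n-1}$, where $c_n>0$.

Even extension carries the Neumann Laplacian of a half-space to $\Delta$ acting on even functions; see \cite[Section 2]{DDSY}. Hence
\begin{equation}\label{e:images}
e^{-t\Delta_N}f=\sum_\pm\chi_\pm\,e^{-t\Delta}f_{\pm,e},
\qquad
R_{N,l}f=\sum_\pm\chi_\pm\,R_lf_{\pm,e}.
\end{equation}
These formulas also define the operators on $L^1$, with $R_l$ taken as a principal value.

\subsection{The Kernel on a Pair of Cubes}
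By \eqref{e:images}, for $x$ and $y$ in the same half-space,
\begin{equation}\label{e:kernel}
R_{N,l}(x,y)=-c_n\left(\frac{x_l-y_l}{|x-y|^{n+1}}+\frac{x_l-\tilde y_l}{|x-\tilde y|^{n+1}}\right).
\end{equation}

\begin{lemma}\label{l:kernel}
Let $Q\subset\overline{\Rn_\pm}$ and $Q'$ be as in Theorem \ref{t:exact}, and set $K(x,y)=\mp R_{N,l}(x,y)$. With $\delta=c_n(3\sqrt n)^{-n-1}$ and $\Lambda=2c_n$,
$$
\frac{\delta}{|Q|}\le K(x,y)\le\frac{\Lambda}{|Q|},\qquad x\in Q',\ y\in Q .
$$
\end{lemma}

\begin{proof}
We have $\pm(x_l-\tilde y_l)\ge\pm(x_l-y_l)\ge r$. So both terms in \eqref{e:kernel} contribute positively to $K$, and each contributes at most $c_nr^{-n}$. The first contributes at least $\delta r^{-n}$, since $|x-y|\le3\sqrt n\,r$.
\end{proof}

\section{Properties of \texorpdfstring{$\HN(\Rn)$ and $\BN(\Rn)$}{the Neumann Hardy and BMO Spaces}}\label{s:spaces}

An \emph{atom} is a function $a$ supported in a cube $Q$ with $\int a=0$ and $\|a\|_\infty\le|Q|^{-1}$. It is a \emph{half-space atom} if $Q$ can be chosen inside $\overline{\Rn_+}$ or $\overline{\Rn_-}$. We pass from one kind to the other by a standard reflection (compare \cite{CKS}). Define the folding maps
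$$
\fold_\pm F(x)=\chi_\pm(x)\big(F(x)+F(\tilde x)\big).
$$
They are the adjoints of the even extensions:
\begin{equation}\label{e:adjoint}
\int b\,\fold_\pm F=\int b_{\pm,e}\,F .
\end{equation}
If $\alpha$ is an atom, then $\frac12\fold_\pm\alpha$ is a half-space atom. Indeed, folding preserves the integral and at most doubles the supremum norm, and $s\mapsto|s|$ does not increase the length of an interval.

\subsection{The Space \texorpdfstring{$\BN(\Rn)$}{Neumann BMO}}
By \cite[Propositions 3.1 and 4.2]{DDSY}, a function $b$ lies in $\BN(\Rn)$ if and only if $b_{+,e},b_{-,e}\in\BMO(\Rn)$, and
\begin{equation}\label{e:bmo}
\|b\|_{\BN}\approx\|b_{+,e}\|_{\BMO}+\|b_{-,e}\|_{\BMO}.
\end{equation}
(The growth condition on $b$ is then automatic, by the John--Nirenberg inequality.)

\begin{prop}\label{p:bmo}
If $b\in L^1_{\rm loc}(\Rn)$ and $|\int ba|\le A$ for every half-space atom $a$, then $b\in\BN(\Rn)$ and $\|b\|_{\BN}\le CA$.
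\end{prop}

\begin{proof}
Let $\beta=b_{\pm,e}$, let $Q$ be any cube, and denote averages over $Q$ by a subscript. Choose $s$ with $|s|=1$ and $s(\beta-\beta_Q)=|\beta-\beta_Q|$. Then $\alpha=(s-s_Q)\chi_Q/(2|Q|)$ is an atom, and
$$
\frac1{|Q|}\int_Q|\beta-\beta_Q|=2\int\beta\alpha=2\int b\,\fold_\pm\alpha\le4A .
$$
Now apply \eqref{e:bmo}.
\end{proof}

\subsection{The Space \texorpdfstring{$\HN(\Rn)$}{Neumann H1}}
We use two classical descriptions of the Banach space $H^1(\Rn)\subset L^1(\Rn)$. First, $H^1(\Rn)=H^1_\Delta(\Rn)$ with equivalent norms \cite{FS,CT}. Second, every $F\in H^1(\Rn)$ is a sum $\sum_j\mu_j\alpha_j$, convergent in $H^1$, where the $\alpha_j$ are atoms and $\sum_j|\mu_j|\le C\|F\|_{H^1}$ \cite{C,La}. The equivalence \eqref{e:hardy} below is part of \cite[Theorem 1.1]{LW}, where it is also obtained by reflection.

\begin{prop}\label{p:hardy}
For $f\in L^1(\Rn)$,
\begin{equation}\label{e:hardy}
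\|f\|_{\HN}\approx\|f_{+,e}\|_{H^1}+\|f_{-,e}\|_{H^1}.
\end{equation}
The space $\HN$ is complete, and $\fold_\pm:H^1\to\HN$ is bounded. Every $f\in\HN$ is a sum $\sum_j\mu_ja_j$, convergent in $\HN$, where the $a_j$ are half-space atoms and $\sum_j|\mu_j|\le C\|f\|_{\HN}$.
\end{prop}

\begin{proof}
By \eqref{e:images}, the function $t^2\Delta_Ne^{-t^2\Delta_N}f$ agrees on $\Rn_\pm$ with the even function $t^2\Delta e^{-t^2\Delta}f_{\pm,e}$. Thus $S_{\Delta_N}f\le S_\Delta f_{+,e}+S_\Delta f_{-,e}$. If $x\in\Rn_\pm$ and $y\in\Rn_\mp$, then $|x-\tilde y|\le|x-y|$. So reflection maps $B(x,t)\cap\Rn_\mp$ into $B(x,t)\cap\Rn_\pm$, and
$$
S_\Delta f_{\pm,e}\le\sqrt2\,S_{\Delta_N}f\quad\text{on }\Rn_\pm .
$$
Since $S_\Delta f_{\pm,e}$ is even, integration gives \eqref{e:hardy}.

It follows that $\HN$ is isomorphic to the space of pairs of even $H^1$ functions, which is complete. The two even extensions of $\fold_\pm F$ are $F(x)+F(\tilde x)$ and $0$, so $\fold_\pm$ is bounded. For the last claim, insert the atomic decompositions of $f_{\pm,e}$ into
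$f=\frac12\fold_+f_{+,e}+\frac12\fold_-f_{-,e}$.
\end{proof}

\begin{remark}
The other characterizations in \cite[Theorem 1.1]{LW} are not needed below, and we only record how they follow, along the lines of that paper. The proof of \eqref{e:hardy} applies to the radial and non-tangential heat maximal functions, with suprema in place of integrals. Since $|R_lf_{\pm,e}|$ is even, we also have $\|R_{N,l}f\|_1=\frac12\sum_\pm\|R_lf_{\pm,e}\|_1$. So the classical maximal and Riesz characterizations \cite{FS} pass to $\HN$. Finally, the non-tangential maximal space coincides with the space defined by operator-adapted atoms for every non-negative self-adjoint operator with Gaussian heat kernel bounds \cite[Theorem 1.4]{SY}.
\end{remark}

\section{Weak Factorization of \texorpdfstring{$\HN(\Rn)$}{the Neumann Hardy Space}}\label{s:fact}

\subsection{The Upper Bounds}
From \cite[Theorems I and II]{CRW} we take only the classical upper bound, in its two dual forms (see also \cite[Theorem A(i)]{M}). For $h,g\in L^\infty_c$ and $\beta\in\BMO(\Rn)$,
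\begin{align}
\|[\beta,R_l]h\|_p&\le C\|\beta\|_{\BMO}\|h\|_p,\label{e:crw1}\\
\|hR_l^*g-gR_lh\|_{H^1}&\le C\|h\|_p\|g\|_{p'}.\label{e:crw2}
\end{align}

\begin{prop}\label{p:upper}
For $h,g\in L^\infty_c$ and $b\in\BN(\Rn)$,
$$
\|[b,R_{N,l}]h\|_p\le C\|b\|_{\BN}\|h\|_p,
\qquad
\|\Pi_l(h,g)\|_{\HN}\le C\|h\|_p\|g\|_{p'} .
$$
\end{prop}

\begin{proof}
By \eqref{e:images}, $[b,R_{N,l}]h=[b_{\pm,e},R_l]h_{\pm,e}$ on $\Rn_\pm$. So \eqref{e:crw1} and \eqref{e:bmo} give the first estimate. By \eqref{e:images} and \eqref{e:adjoint}, $R_{N,l}^*g=\sum_\pm\fold_\pm R_l^*(\chi_\pm g)$, and therefore
$$
\Pi_l(h,g)=\sum_\pm\fold_\pm\Big(h_{\pm,e}\,R_l^*(\chi_\pm g)-\chi_\pm g\,R_lh_{\pm,e}\Big).
$$
The second estimate follows from \eqref{e:crw2} and the boundedness of $\fold_\pm$.
\end{proof}

\subsection{The Exact Factorization}

\begin{proof}[Proof of Theorem \ref{t:exact}]
With $K$ as in Lemma \ref{l:kernel}, $h\in L^\infty(Q)$ and $g\in L^\infty(Q')$, write
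$$
Th(x)=\int_QK(x,y)h(y)\,dy,\qquad T^*g(y)=\int_{Q'}K(x,y)g(x)\,dx
$$
for $x\in Q'$ and $y\in Q$. Then $\Pi_l(h,g)=\pm(gTh-hT^*g)$. Replacing $a$ by $-a$ if necessary, we may ignore the sign. The functions $u=T^*\chi_{Q'}$ on $Q$ and $v=T\chi_Q$ on $Q'$ take values in $[\delta,\Lambda]$, and the identity in \eqref{e:exact} is the system
\begin{equation}\label{e:system}
vg=Th\quad\text{on }Q',\qquad uh-T^*g=a\quad\text{on }Q.
\end{equation}

We satisfy the first equation by setting $g=Th/v$. Each value of $g$ is then an average of $h$, so $\|g\|_\infty\le\|h\|_\infty$. For the second equation, define a linear operator on $L^\infty(Q)$ by
$$
Ph(y)=\frac1{u(y)}\int_{Q'}\Big(K(x,y)-\frac\delta{|Q|}\Big)\frac{Th(x)}{v(x)}\,dx .
$$
The factor in parentheses is non-negative and has integral $u(y)-\delta$ over $Q'$. Hence $\|P\|\le1-\delta/\Lambda$, and
$$
h=\sum_{k=0}^\infty P^k(a/u)
$$
satisfies $\|h\|_\infty\le\Lambda\delta^{-2}\|a\|_\infty$ and $h-Ph=a/u$. Multiplying the last equation by $u$ gives
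$$
uh-T^*g=a-\frac\delta{|Q|}\int_{Q'}g\qquad\text{on }Q .
$$
The left side has integral zero, since by Fubini's theorem
$$
\int_Quh=\int_{Q'}Th=\int_{Q'}vg=\int_QT^*g .
$$
As $\int a=0$, this forces $\int_{Q'}g=0$, and \eqref{e:system} holds.
\end{proof}

\subsection{Proofs of Theorems \ref{t:weak} and \ref{t:comm}}
If $a$ is a half-space atom, then $\|a\|_\infty\le|Q|^{-1}$, so the factors in \eqref{e:exact} satisfy
\begin{equation}\label{e:cost}
\|\chi_Q\|_p\|g\|_{p'}+\|h\|_p\|\chi_{Q'}\|_{p'}\le C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:weak}]
By Proposition \ref{p:upper}, every representation of $f$ satisfies $\|f\|_{\HN}\le C\sum_j|\lambda_j|\|h_j\|_p\|g_j\|_{p'}$. Conversely, write $f=\sum_j\mu_ja_j$ as in Proposition \ref{p:hardy} and apply Theorem \ref{t:exact} to each $a_j$:
$$
f=\sum_j\Big(\mu_j\,\Pi_l(\chi_{Q_j},g_j)-\mu_j\,\Pi_l(h_j,\chi_{Q_j'})\Big).
$$
All the factors belong to $L^\infty_c$, the coefficients are summable, and by \eqref{e:cost}
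$$
\sum_j|\mu_j|\Big(\|\chi_{Q_j}\|_p\|g_j\|_{p'}+\|h_j\|_p\|\chi_{Q_j'}\|_{p'}\Big)\le C\|f\|_{\HN}.
$$
By Proposition \ref{p:upper}, the series for $f$ still converges absolutely in $\HN$ when its parentheses are removed. This is the required representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comm}]
The upper bound is in Proposition \ref{p:upper}. Suppose that the commutator has finite norm $A$. If $h,g\in L^\infty_c$ have disjoint supports, then the kernel is bounded on $\operatorname{supp}g\times\operatorname{supp}h$. Since $b\in L^1_{\rm loc}$, Fubini's theorem gives
$$
\Big|\int b\,\Pi_l(h,g)\Big|=\Big|\int g\,[b,R_{N,l}]h\Big|\le A\|h\|_p\|g\|_{p'} .
$$
Apply this to the two terms in \eqref{e:exact}. By \eqref{e:cost}, we get $|\int ba|\le CA$ for every half-space atom $a$. Proposition \ref{p:bmo} now shows that $b\in\BN(\Rn)$ and $\|b\|_{\BN}\le CA$.
\end{proof}

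\end{document}
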